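\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newcommand{\oc}{{!}}
\newcommand{\och}{{\hat{!}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Ct}{\widetilde{\mathcal{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Vect}{\mathsf{Vect}}
\newcommand{\Coalg}{\mathsf{Coalg}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\e}{\mathsf{e}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\thg}{{\mathord{\text{--}}}}
\DeclareMathOperator{\pt}{pt}
\DeclareMathOperator{\Spec}{Spec}

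\title{The classification of exponential modalities in characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The rules of linear logic do not determine the exponential modality, and one category may carry a proper class of different exponentials. In this paper, we classify all exponentials, and all differential exponentials, on the category of vector spaces over any field of characteristic zero. Each is determined by its \emph{linearisation}, which is an additive monoidal comonad, and we say exactly which additive comonads occur.

Over an algebraically closed field, the exponentials which preserve filtered colimits correspond to affine monoid schemes, suitably twisted, with a distinguished idempotent. The differential ones correspond to affine semigroup schemes, and the free differential modality of Garner and Lemay is obtained by forgetting the identity element. The general classification holds in every tensor category whose initial and terminal differential exponentials coincide, and we characterise these categories.
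\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In a categorical model of linear logic~\cite{Girard}, the multiplicative and additive connectives are fixed once the underlying symmetric monoidal category has been chosen. The exponential $\oc$ is not. It is an additional structure, known as a \emph{monoidal coalgebra modality}. To model differential linear logic~\cite{Ehrhard}, it must further be a \emph{monoidal differential modality}~\cite{BCS,BCLS}. We will call these simply \emph{exponentials} and \emph{differential exponentials}.

Exponentials have so far been found one construction at a time. The best known is the cofree cocommutative comonoid, which is terminal among them, and which in vector spaces gives the Sweedler semantics of~\cite{CM}. Others come from varying the notion of multiplicity~\cite{CES}, or from lifting to categories of algebras~\cite{LemayLift}. Garner and Lemay~\cite{GL} recently showed that, on a well-behaved category, each exponential $\oc$ freely generates a differential one, and that there is an initial differential exponential. These are given by
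\[
\oc^\partial W=\oc W\otimes SW\qquad\text{and}\qquad P^\partial W=\bigoplus_{w\colon I\to W}SW ,
\]
where $S$ is the symmetric algebra. They pose two problems: to understand the coalgebras of $P^\partial$, and to find conditions under which $P^\partial$ is also terminal.

Behind both lies the question of what \emph{all} the exponentials on a given category are. The objective of this paper is to answer it for vector spaces in characteristic zero, and for many categories like them. The answer is that an exponential, though highly non-linear, is completely determined by linear data.

We work in a \emph{tensor category} $\C$, meaning a Grothendieck abelian category of characteristic zero with an exact tensor product and a simple unit. A cocommutative comonoid is \emph{pointed} if it is a direct sum of conilpotent ones, and an exponential is pointed if its values are. On vector spaces over an algebraically closed field, every exponential is pointed.

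A pointed comonoid splits into the span of its points and an infinitesimal part. It therefore gives an object of $\Ct=\Vect_\Q\times\C$, and we equip this category with a matching tensor product. We call an additive monoidal comonad on $\Ct$ \emph{integrable} if it satisfies two conditions. The first says that it preserves $\Vect_\Q\times 0$, and the second concerns only points. Our first main result is:

\begin{Thm*}
The category of pointed exponentials on a tensor category $\C$ is equivalent to the category of integrable comonads $E$ on $\Ct$. The exponential corresponding to $E$ is
\[
\oc W=\bigoplus_{g\in GW}S(LW),\qquad\text{where }\ (GW,LW)=E\bigl(\C(I,W),W\bigr),
\]
and its coalgebras are the pointed comonoids with a multiplicative $E$-coaction. It is differential just when the identity splits off from $L$ compatibly with its structure.

For vector spaces over an arbitrary field of characteristic zero, all exponentials are classified in the same way, with Galois representations in place of $\Vect_\Q$.
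\end{Thm*}

No accessibility is assumed here. For exponentials which are \emph{finitary}, that is, preserve filtered colimits, the answer becomes a piece of algebraic geometry. The relevant objects are affine monoid schemes over $k$, except that their elements may act non-trivially on the scalars; so they are really affine \emph{categories} with object of objects $\Spec k$. Such an $M$ is \emph{admissible} when it is equipped with an idempotent $z$ such that $zM=zMz$ is profinite and $Mz$ is an infinitesimal thickening of it. Our second main result is:

\begin{Thm*}
Let $k$ be algebraically closed of characteristic zero. Finitary exponentials on $\Vect_k$ are dually equivalent to admissible affine categories, and finitary differential exponentials to admissible affine semicategories. Forgetting the differential structure corresponds to adjoining identities, and $\oc\mapsto\oc^\partial$ corresponds to forgetting them.
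\end{Thm*}

The coalgebras for $(M,z)$ are the cocommutative $k$-coalgebras with an $M$-action in which $z$ retracts each coalgebra onto its points. So every finitary model of linear logic on $\Vect_k$ is an equivariant form of the Sweedler semantics.

The first theorem also identifies the coalgebras of $P^\partial$, in any tensor category, as the pointed comonoids. The remaining problem of~\cite{GL} is addressed by our third result.

\begin{Thm*}
If the initial differential exponential on a non-zero cocomplete closed linear category is the cofree one, then the scalars form an algebraically closed field of characteristic zero. In a tensor category, the two agree just when every cocommutative comonoid is pointed, and then the first theorem classifies all exponentials.
\end{Thm*}

For modules over a non-zero commutative rig $k$, the coincidence thus occurs precisely when $k$ is an algebraically closed field of characteristic zero. For representations of an affine group scheme over such a field, it occurs precisely when the group is connected.

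The closest earlier result that we know is Carlson's theorem~\cite{Carlson} that every plethory~\cite{TW,BW} over a field of characteristic zero is generated by a bialgebra. A plethory gives an exponential on $\Vect_k^{\mathrm{op}}$, and, like Carlson, we rely on the structure theory of Hopf algebras~\cite{MM,Cartier}. The Hopf algebras arising there are conilpotent. Ours have many points, which interact with the infinitesimal part, and our functors need not be representable. The use of primitives and indecomposables as linear approximations to a comonad appears in Bauer's work on formal plethories~\cite{Bauer}. Geoffroy, Tasson and Walch~\cite{GTW} give a criterion for a given exponential to be cofree, when the iterated derelictions $\oc W\to W^{\otimes n}$ are jointly monic. Our methods need negatives and characteristic zero, so they say nothing about the relational model, and Section~\ref{sec:charp} shows that the classification fails in positive characteristic.

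The paper is arranged as follows. Section~\ref{sec:pointed} recalls exponentials and linearises pointed comonoids. Section~\ref{sec:integrable} builds an exponential from an integrable comonad, and Section~\ref{sec:classification} shows that every pointed exponential arises in this way. Section~\ref{sec:finitary} proves the second main result and Section~\ref{sec:coincide} the third. We finish with examples in Section~\ref{sec:examples}.

\section{Exponentials and pointed comonoids}
\label{sec:pointed}

In this section, we fix the background that we need. Throughout, comonoids are cocommutative, and ``monoidal'' means symmetric lax monoidal unless qualified. Monoidal constraints are written $m$ and $m_0$.

\subsection{Exponentials}
\label{sec:exp}

We refer to~\cite[\S2]{GL} for the definitions, and use the following facts. For an exponential $\oc$ on $\C$, the lifted monoidal structure on $\Coalg(\oc)$ is cartesian. So there is a strict monoidal functor $K$ from $\Coalg(\oc)$ to comonoids in $\C$. Morphisms of exponentials correspond to strict monoidal functors over $\C$ between categories of coalgebras, and these commute with $K$. Conversely, a strong monoidal left adjoint from a cartesian category to $\C$ induces an exponential, whose comonoid structures are the images of the diagonals~\cite[Theorem~3]{Benton}.

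When $\C$ is additive, each $\oc W$ is a bialgebra. Its unit $\uu$ and multiplication $\nabla$ are obtained from $\oc 0$ and $\oc(p_1+p_2)$ via the Seely isomorphisms. By~\cite[Theorem~4 and Corollary~5]{BCLS}, differential structure on $\oc$ amounts to a \emph{codereliction}. This is a natural transformation $\eta\colon 1\to\oc$ satisfying the linear, chain and monoidal rules:
\begin{equation}\label{eq:coder}
\varepsilon\eta=1,\qquad \delta\eta=\nabla(\delta\uu\otimes\eta\eta),\qquad m(\eta\otimes1)=\eta(1\otimes\varepsilon).
\end{equation}
It is unique if it exists~\cite{LemayAdd}. Morphisms of differential exponentials are required to preserve it.

If $\C$ is cocomplete and closed, then $\oc^\partial$ and $P^\partial$ exist and are as in the introduction~\cite[\S\S7--8]{GL}. The comonoid $P^\partial W$ is the direct sum of copies of the usual comonoid $SW$, in which $W$ is primitive. On the summand indexed by $w$, the counit $\varepsilon$ is $w$ in degree $0$, the identity in degree $1$, and zero above.

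\subsection{Pointed comonoids}

\begin{Defn}[Tensor category]
A \emph{tensor category} is a symmetric monoidal Grothendieck abelian category $\C$ such that $\otimes$ is exact and preserves coproducts in each variable, $I$ is simple, and the field $\C(I,I)$ has characteristic zero.
\end{Defn}

Such a category is closed and $\Q$-linear. Until Section~\ref{sec:coincide}, $\C$ denotes a tensor category. We write $\Gamma=\C(I,\thg)$, and $V\cdot W$ for the copower of $W\in\C$ by a $\Q$-vector space $V$.

\begin{Defn}[Pointed comonoid, pointed exponential]
A \emph{point} of a comonoid $X$ is a comonoid map $I\to X$. Given a point, let $F_nX$ be the kernel of $X\to X^{\otimes(n+1)}\to(X/I)^{\otimes(n+1)}$. We call $X$ \emph{conilpotent} if it has a point for which $X=\bigcup_nF_nX$, and \emph{pointed} if it is a direct sum of conilpotent comonoids. We write $\F$ for the category of pointed comonoids. An exponential is \emph{pointed} if each $\oc W$ is.
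\end{Defn}

Over an algebraically closed field, every comonoid in vector spaces is pointed~\cite[Chapters~VIII--IX]{Sweedler}.

If a map out of a conilpotent $X$ into a commutative monoid vanishes on the point, then its $(n+1)$st convolution power vanishes on $F_nX$. We may therefore substitute such maps into formal power series, and will do so freely.

\begin{Lemma}\label{lem:pointed}
Tensor products and subcomonoids of pointed comonoids are pointed. If $Y=\bigoplus_iY_i$ with each $Y_i$ conilpotent, then any comonoid map from a conilpotent $X$ to $Y$ factors through a unique $Y_i$, and preserves the chosen point.
\end{Lemma}

\begin{proof}
For tensor products, note that $F_nX\otimes F_{n'}X'\subseteq F_{n+n'}(X\otimes X')$.

Let $e_i\colon Y\to I$ be the counit of $Y_i$ extended by zero. It is a convolution idempotent, and $(1\otimes e_i)\Delta$ is the projection onto $Y_i$. So a subcomonoid of $Y$ is the direct sum of its intersections with the $Y_i$. Consider a subcomonoid $U\subseteq Y_i$. If it contains the point, it is conilpotent. If not, then $U\to Y_i/I$ is monic, as $I$ is simple. By exactness, each $U\to(Y_i/I)^{\otimes(n+1)}$ is then monic, and so $U=0$. This proves the claim on subcomonoids, and shows that $Y$ has no points other than the chosen ones.

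Finally, $f\colon X\to Y$ sends the point of $X$ into a unique $Y_i$. The idempotent $1-e_if$ vanishes on the point, hence on every $F_nX$. So it is zero, and $f$ lands in $Y_i$.
\end{proof}

It follows that $\F$ is cartesian under $\otimes$, and that each $X\in\F$ decomposes naturally as
\begin{equation}\label{eq:split}
X=\Q[\pt X]\cdot I\ \oplus\ \bar X .
\end{equation}
Here $\pt X$ is the set of points, and $\bar X$ is the sum of the kernels of the counits of the conilpotent summands.

As usual in characteristic zero, $SW$ is the cofree conilpotent comonoid: for conilpotent $X$, each $f\colon\bar X\to W$ lifts uniquely to a comonoid map $X\to SW$. Indeed, $\exp(f)$ is a lift, and any lift has component $f^n/n!$ in $S^nW$.

\subsection{Linearising a pointed comonoid}

\begin{Defn}[The category $\Ct$]
Let $\Ct=\Vect_\Q\times\C$, with objects written $Z=(Z_0,Z_1)$. We give it the unit $\tilde I=(\Q,0)$ and the tensor product
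\[
(V,W)\otimes(V',W')=\bigl(V\otimes V',\ V\cdot W'\oplus V'\cdot W\oplus(W\otimes W')\bigr).
\]
The coherence maps are those making the faithful exact functor $|V,W|=V\cdot I\oplus W$ strong symmetric monoidal.
\end{Defn}

The functor $|\thg|\colon\Ct\to\C$ has the right adjoint $RW=(\Gamma W,W)$. We write $c$ for the counit.

\begin{Lemma}\label{lem:retract}
Each $Z\in\Ct$ is a retract of $R|Z|$. So if idempotents split in $\X$, and $F\colon\X\to\Ct$ is such that $|F|$ has a right adjoint, then $F$ has a right adjoint.
\end{Lemma}

\begin{proof}
The components of the unit $Z\to R|Z|$ are an injection of $\Q$-vector spaces and the inclusion of a summand. So $\Ct(F\thg,Z)$ is a retract of the representable $\C(|F\thg|,|Z|)$.
\end{proof}

By~\eqref{eq:split}, we have a strong monoidal functor $\Lambda\colon\F\to\Ct$ with $\Lambda X=(\Q[\pt X],\bar X)$ and $|\Lambda X|=X$. By Lemma~\ref{lem:pointed} and the cofreeness of $SW$, it has the right adjoint
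\[
\Sigma(V,W)=\bigoplus_{v\in V}SW=\Q[V]\cdot SW .
\]
The counit $\pi\colon\Lambda\Sigma Z\to Z$ sends $[v]$ to $v$, and projects each copy of $\overline{SW}$ onto $W$.

Since $\Sigma$ preserves products, $\Sigma Z$ is a $\Q$-vector space object of $\F$. Its Hopf algebra structure is the evident one, and $\pi\nabla=\pi\otimes\e+\e\otimes\pi$. We write $j\colon(0,W)\to\Lambda\Sigma(V,W)$ for the inclusion of $W$ in the summand $v=0$. From now on, we often omit $\Lambda$ on morphisms.

Part (i) of the next result is the commutative case of the Cartier--Milnor--Moore theorem, with its classical proof~\cite{Cartier}.

\begin{Prop}\label{prop:hopf}
\begin{enumerate}[(i)]
\item Every $\Q$-vector space object $H$ of $\F$ is canonically isomorphic to $\Sigma(V,W)$, where $V=\pt H$ and $W$ is the object of primitives.
\item For $H=\Sigma Z$, the map $\pi$ is the cokernel of $\nabla-1\otimes\e-\e\otimes1\colon\Lambda H\otimes\Lambda H\to\Lambda H$.
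\item For $H=\Sigma Z$, let $b=(1\otimes\pi)\Delta\colon\Lambda H\to\Lambda H\otimes Z$. There is a map $h$ such that $1-hb$ factors through $\uu\colon\tilde I\to\Lambda H$.
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Translation by points gives $H\cong\Q[V]\cdot H_0$, where $H_0$ is the summand containing the unit. So we may assume that $H$ is conilpotent. Let $\ell=\log(1_H)$, computed by convolution. Now $\Delta$ is the convolution product of the two inclusions $H\to H\otimes H$, so $\ell$ lands in $W$. Dually, $\ell\nabla=\ell\otimes\e+\e\otimes\ell$. Also, $\ell$ is the identity on $W$.

Let $\psi\colon SW\to H$ be the Hopf algebra map extending the inclusion of $W$, and let $\varphi=\exp(\ell)\colon H\to SW$. Then $\psi\varphi=\exp\log(1_H)=1_H$. Moreover, $\varphi\psi$ is a comonoid map lifting $\ell\psi$, which is the projection $SW\to W$. So $\varphi\psi=1$.

(ii) Certainly $\pi$ kills the image. In the first component, the cokernel is $\Q\otimes_{\mathbb Z}V=V$. In the second, the relations identify all the translates of $\overline{SW}$ and kill the products in it, which leaves $W$.

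(iii) We define $h$ separately on each summand of $H$. For $v\ne0$, choose a functional $\lambda$ on $V$ with $\lambda(v)=1$, and view it as a map $Z\to\tilde I$. On this summand $\lambda\pi=\e$, so we may take $h=1\otimes\lambda$. For $v=0$ and $n\geq1$, the map $b$ sends $S^nW$ into $S^{n-1}W\otimes W$, and $1/n$ times the multiplication is a retraction for it.
\end{proof}

\section{Integrable comonads}
\label{sec:integrable}

In this section, we construct exponentials from additive comonads on $\Ct$. The main point is that the linear and non-linear data are related by a unique lifting property.

\subsection{Measurings}

We borrow a term from~\cite{Sweedler}.

\begin{Defn}[Measuring]
Let $E$ be an additive monoidal endofunctor of $\Ct$, and let $X,Y\in\F$. An \emph{$E$-measuring} from $X$ to $Y$ is a map $\varphi\colon\Lambda X\to E\Lambda Y$ such that
\[
E(\Delta)\varphi=m(\varphi\otimes\varphi)\Delta\qquad\text{and}\qquad E(\e)\varphi=m_0\e .
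\]
When $Y=\Sigma Z$, we say that $\varphi$ \emph{lifts} the map $E(\pi)\varphi\colon\Lambda X\to EZ$.
\end{Defn}

Measurings for the identity functor are comonoid maps. Measurings are stable under composition with comonoid maps and with monoidal natural transformations. If $\varphi$ is an $E$-measuring and $\psi$ is an $E'$-measuring, then $E(\psi)\varphi$ is an $EE'$-measuring.

For a commutative monoid $B$ in $\Ct$, the set $\Ct(\Lambda X,EB)$ is a commutative $\Q$-algebra under convolution, naturally in $B$. If $H=\Sigma Z$, with inclusions $i_1,i_2\colon H\to H\otimes H$, then $\varphi$ is a measuring into $H$ just when
\begin{equation}\label{eq:grouplike}
\Delta_*\varphi=(i_{1*}\varphi)(i_{2*}\varphi)\qquad\text{and}\qquad\e_*\varphi=1 .
\end{equation}
So these measurings form a group, with inverses given by the antipode. Since $E$ is additive and $\pi\nabla=\pi\otimes\e+\e\otimes\pi$, the map $\varphi\mapsto E(\pi)\varphi$ is a homomorphism to the additive group $\Ct(\Lambda X,EZ)$.

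\begin{Lemma}\label{lem:unique}
For any additive monoidal $E$, a map $\Lambda X\to EZ$ has at most one lift.
\end{Lemma}

\begin{proof}
Suppose that $\varphi$ lifts $0$. Then $E(b)\varphi=m\bigl(\varphi\otimes E(\pi)\varphi\bigr)\Delta=0$. As $E$ is additive, Proposition~\ref{prop:hopf}(iii) shows that $\varphi=E(\uu)\chi$ for some $\chi$. Applying $E(\e)$ gives $\chi=m_0\e$, so that $\varphi$ is the unit of the group.
\end{proof}

\begin{Defn}[Integrable comonad]
An additive monoidal comonad $E$ on $\Ct$ is \emph{integrable} if:
\begin{enumerate}[(I1)]
\item $E(V,0)_1=0$ for all $V$;
\item every element of $(EZ)_0$, seen as a map $\Lambda I\to EZ$, has a lift.
\end{enumerate}
Morphisms of integrable comonads are monoidal comonad morphisms.
\end{Defn}

\begin{Prop}\label{prop:lift}
An additive monoidal comonad $E$ is integrable if and only if every map $f\colon\Lambda X\to EZ$, for $X\in\F$ and $Z\in\Ct$, has a lift.
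\end{Prop}

\begin{proof}
Let $E$ be integrable, and let $Z=(V,W)$. The maps with a lift form a group, so we may treat $(f_0,0)$ and $(0,f_1)$ separately. The first factors through the comonoid retraction of $X$ onto $\Q[\pt X]\cdot I$, and so lifts by (I2).

By (I1), the second factors through a map $f'\colon\Lambda X\to E(0,W)$ which vanishes on points. Put $p=E(j)f'$. Since $j$ is primitive, we have $\Delta_*p=i_{1*}p+i_{2*}p$ and $\e_*p=0$. So $\exp(p)$, formed on each conilpotent summand of $X$, satisfies~\eqref{eq:grouplike}. Moreover, $\pi$ kills the unit and all products of two or more primitives. Hence $E(\pi)\exp(p)=E(\pi)p=(0,f_1)$.

Conversely, suppose that all lifts exist; we need only prove (I1). Put $W'=E(V,0)_1$, and let $X=I\oplus W'$ with $W'$ primitive. Let $\varphi$ lift $(0,1)\colon\Lambda X\to E(V,0)$. By Lemma~\ref{lem:unique}, $p=\varphi-1$ vanishes on the point. Any product of two such maps is zero, so~\eqref{eq:grouplike} gives $E(\Delta-i_1-i_2)p=0$. But $\Delta-i_1-i_2\colon\Q[V]\to\Q[V\times V]$ is injective, and so split. Thus $p=0$, whence $W'=0$.
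\end{proof}

\subsection{The exponential of an integrable comonad}

For an additive monoidal comonad $E$, let $\F^E$ be the category of pairs $(X,\xi)$, where $X\in\F$ and $\xi\colon\Lambda X\to E\Lambda X$ is both an $E$-coalgebra structure and a measuring. Its maps are the comonoid maps preserving $\xi$. It is a full subcategory of the comonoids in $\Coalg(E)$, closed under finite tensor products. So it is cartesian, and $\Lambda\colon\F^E\to\Ct$ is strong monoidal.

\begin{Prop}\label{prop:adjoint}
Let $E$ be integrable. Then $\Lambda\colon\F^E\to\Ct$ has a right adjoint $N^E$ with counit $\varepsilon\pi$. It is given by $N^EZ=(\Sigma EZ,\gamma)$, where $\gamma$ is the lift of $\delta\pi\colon\Lambda\Sigma EZ\to EEZ$.
\end{Prop}

\begin{proof}
By definition, $E(\pi)\gamma=\delta\pi$. The comonoid map $\varepsilon\gamma$ satisfies $\pi\varepsilon\gamma=\varepsilon\delta\pi=\pi$, so it is the identity. The $EE$-measurings $\delta\gamma$ and $E(\gamma)\gamma$ lift $\delta\delta\pi$ and $E(\delta)\delta\pi$ respectively. These maps are equal, so $\delta\gamma=E(\gamma)\gamma$ by Lemma~\ref{lem:unique} applied to $EE$. Thus $N^EZ\in\F^E$, and $\pi$ is an $E$-coalgebra map to the cofree coalgebra $EZ$.

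Now take $(X,\xi)\in\F^E$ and $f\colon\Lambda X\to Z$. If $g\colon X\to N^EZ$ is a map of $\F^E$ with $\varepsilon\pi g=f$, then $\pi g$ is an $E$-coalgebra map, and so
\begin{equation}\label{eq:transpose}
\pi g=E(f)\xi .
\end{equation}
Conversely, as $\Lambda\dashv\Sigma$, there is a unique comonoid map $g$ satisfying~\eqref{eq:transpose}, and it has $\varepsilon\pi g=f$. The measurings $\gamma g$ and $E(g)\xi$ lift $\delta E(f)\xi$ and $E(E(f)\xi)\xi$. These agree by coassociativity of $\xi$. So $g$ is a map of $\F^E$ by Lemma~\ref{lem:unique}.
\end{proof}

Composing with $|\thg|\dashv R$ gives a strong monoidal left adjoint $\F^E\to\C$. We write $\oc_E$ for the pointed exponential it induces, so that
\begin{equation}\label{eq:formula}
\oc_EW=\Sigma ERW .
\end{equation}

\section{The classification of exponentials}
\label{sec:classification}

In this section, we prove our first main result. We begin by extracting an additive comonad from an exponential, and then show that this process is inverse to $E\mapsto\oc_E$.

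\subsection{Linearising an exponential}

Let $\oc$ be a pointed exponential, and put $\X=\Coalg(\oc)$. The structure map of a coalgebra $X$ embeds it as a subcomonoid of $\oc X$. So by Lemma~\ref{lem:pointed}, $K$ takes values in $\F$. By Lemma~\ref{lem:retract}, the strong monoidal functor $\Lambda K\colon\X\to\Ct$ has a right adjoint $N$.

Let $\och=\Lambda KN$ be the induced monoidal comonad on $\Ct$; we have $|\och R|=\oc$. We define the \emph{linearisation} $E=E_\oc$ by the cokernel sequence
\begin{equation}\label{eq:coker}
\och(Z\oplus Z)\xrightarrow{\ \och(p_1+p_2)-\och p_1-\och p_2\ }\och Z\xrightarrow{\ q_Z\ }EZ\longrightarrow0 .
\end{equation}

\begin{Lemma}\label{lem:linearise}
The functor $E$ is additive, and has a unique structure of monoidal comonad for which $q$ is a morphism. The transpose $KNZ\to\Sigma EZ$ of $q_Z$ is invertible.
\end{Lemma}

\begin{proof}
Precomposing~\eqref{eq:coker} with $\och\langle f,g\rangle$ shows that $E(f+g)=Ef+Eg$. Any natural transformation from $\och$ to an additive functor kills the first map of~\eqref{eq:coker}, and so factors uniquely through $q$. As $\otimes$ is right exact, the same holds for $q\otimes q$ and functors additive in each of two variables.

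Applying this to $\varepsilon$, to $(qq)\delta\colon\och\to EE$ and to $qm$ gives the counit, comultiplication and binary constraint of $E$. The nullary constraint is $qm_0$. The axioms follow from those of $\och$, because the tensor powers of $q$ are epic.

Finally, $KN$ preserves finite products. So $KNZ$ is a $\Q$-vector space object of $\F$, with addition $KN(p_1+p_2)$. The last claim now follows from parts (i) and (ii) of Proposition~\ref{prop:hopf}.
\end{proof}

We identify $KNZ$ with $\Sigma EZ$, and so $q$ with $\pi$. For $X\in\X$, the object $\Lambda KX$ is a $\och$-coalgebra, and hence an $E$-coalgebra via $q$. This assignment is strong monoidal, so it preserves comonoids. It therefore defines a functor $\Phi\colon\X\to\F^E$ over $\F$.

\begin{Lemma}\label{lem:integrable}
The comonad $E=E_\oc$ is integrable, and $\oc\cong\oc_E$.
\end{Lemma}

\begin{proof}
The coaction of $\Phi NZ$ is the measuring $\gamma=q\delta\colon\och Z\to E\och Z$. Let $g\colon KNZ\to\Sigma Z$ be the transpose of $\varepsilon\colon\och Z\to Z$. The measuring $E(g)\gamma$ lifts
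\[
E(\varepsilon)q\delta=q\,\och(\varepsilon)\delta=q .
\]
Every $f\colon\Lambda X\to EZ$ is the composite of $q$ with a comonoid map $X\to\Sigma EZ$, and so also has a lift. Thus $E$ is integrable by Proposition~\ref{prop:lift}.

Since $q$ is a comonad morphism, we have $E(q)\gamma=\delta q$, and the counit of $\och$ is $\varepsilon q$. By Proposition~\ref{prop:adjoint}, $\Phi NZ$ is therefore $N^EZ$, with the same counit. So $\Phi$ is a map of monoidal adjunctions, and the induced exponentials agree.
\end{proof}

\begin{Lemma}\label{lem:roundtrip}
If $E$ is integrable, then the linearisation of $\oc_E$ is $E$, and the comparison functor $\Psi\colon\F^E\to\Coalg(\oc_E)$ is invertible.
\end{Lemma}

\begin{proof}
The functor $\Psi$ is strict monoidal, and so lies over $\F$. For $Y\in\Coalg(\oc_E)$, the counit $\varepsilon\pi$ induces a natural map
\[
\Coalg(\oc_E)(Y,\Psi N^EZ)\to\Ct(\Lambda KY,Z).
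\]
It is bijective when $Z=RW$, and so for all $Z$ by Lemma~\ref{lem:retract}. Hence we may take $N=\Psi N^E$, and $\och$ is the monoidal comonad $\Lambda\Sigma E$ induced by $\Lambda\dashv N^E$.

The map $\pi\colon\Lambda\Sigma E\to E$ is the monoidal comonad morphism induced by $\F^E\to\Coalg(E)$. By Proposition~\ref{prop:hopf}(ii), it is the cokernel~\eqref{eq:coker}. This proves the first claim.

Taking $f=1$ in~\eqref{eq:transpose} shows that $\Phi\Psi=1$. If $\alpha\colon X\to\oc_EX$ is a coalgebra, then $\Phi(\alpha)$ is a map $\Phi X\to N^ERX$ of $\F^E$ whose composite with the counit is the identity. So it is the unit of the adjunction at $\Phi X$. This says that $\Psi\Phi X=(X,\alpha)$.
\end{proof}

\subsection{The equivalence}

\begin{Thm}\label{thm:main}
For any tensor category $\C$, the assignment $E\mapsto\oc_E$ is an equivalence from the category of integrable comonads on $\Ct$ to the category of pointed exponentials on $\C$. Its inverse is linearisation, and $\Coalg(\oc_E)\cong\F^E$.
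\end{Thm}

\begin{proof}
Only morphisms remain to be considered. A morphism $\theta\colon E\to E'$ induces the strict monoidal functor $(X,\xi)\mapsto(X,\theta\xi)$ from $\F^E$ to $\F^{E'}$. By Lemma~\ref{lem:roundtrip}, this is a morphism $\oc_E\to\oc_{E'}$. It determines $\theta$, because $E'(\varepsilon\pi)\theta\gamma=\theta\pi$ and $\pi$ is epic.

Conversely, a morphism $\oc_E\to\oc_{E'}$ is a strict monoidal functor $\F^E\to\F^{E'}$ over $\F$. It induces a monoidal comonad morphism $\hat\theta\colon\Lambda\Sigma E\to\Lambda\Sigma E'$, and acts on $\Lambda\Sigma E$-coalgebra structures by composition with $\hat\theta$. As in Lemma~\ref{lem:linearise}, $\hat\theta$ descends to a morphism $\theta\colon E\to E'$ with $\theta\pi=\pi\hat\theta$. So the given functor is $(X,\xi)\mapsto(X,\theta\xi)$.
\end{proof}

\begin{Cor}\label{cor:initial}
The initial differential exponential $P^\partial$ is the terminal pointed exponential, and its category of coalgebras is $\F$.
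\end{Cor}

\begin{proof}
The identity comonad is integrable and terminal, and $\F^1=\F$. So there is a morphism $P^\partial\to\oc_1$. By Section~\ref{sec:exp}, $P^\partial W$ and $\oc_1W=\Sigma RW$ are the same comonoid, with the same counit to $W$. This comonoid is cofree in $\F$, so the morphism is the identity.
\end{proof}

\subsection{Differential structure}

Let $E$ be integrable, and put $LW=E(0,W)_1$. By (I1), $(EZ)_1=L(Z_1)$ for all $Z$. So $L$ is an additive comonad on $\C$, with structure maps $\varepsilon_L$ and $\delta_L$. Since $(0,W)\otimes Z=(0,W\otimes|Z|)$, the constraint $m$ restricts to maps
\[
\mu\colon LW\otimes|EZ|\to L(W\otimes|Z|).
\]

\begin{Prop}\label{prop:diff}
Coderelictions for $\oc_E$ correspond, via $\eta\mapsto j\eta$, to natural transformations $\eta\colon1\to L$ such that
\[
\textup{(D1)}\ \ \varepsilon_L\eta=1,\qquad\textup{(D2)}\ \ \delta_L\eta=L(\eta)\eta,\qquad\textup{(D3)}\ \ \mu(\eta\otimes1)=\eta(1\otimes|\varepsilon_Z|).
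\]
A morphism of exponentials preserves coderelictions just when its linearisation preserves $\eta$.
\end{Prop}

\begin{proof}
Write $\oc=\oc_E$. Call a map $y\colon W'\to X$ \emph{primitive at} a point $x$ if $(x,y)\colon I\oplus W'\to X$ is a comonoid map, where $W'$ is primitive in the domain. Since $\Lambda\dashv\Sigma$, a map into $\Sigma Z$ which is primitive at $x$ is determined by its composite with the second component $\pi_1$ of $\pi$. The maps primitive at $\uu$ are those factoring through $j$.

If $F$ and $F'$ are additive functors, then any natural $y\colon F\to\oc F'$ is primitive at $\uu$. Indeed, naturality at the diagonal $\iota_1+\iota_2\colon W\to W\oplus W$ gives $\oc(\iota_1+\iota_2)y=(\oc\iota_1+\oc\iota_2)y$. Under the Seely isomorphism, this reads $\Delta y=y\otimes\uu+\uu\otimes y$. In particular, the natural transformations $1\to\oc$ are precisely the $j\eta$ for natural $\eta\colon1\to L$. We now take the rules~\eqref{eq:coder} in turn.

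The counit of $\oc$ restricts along $j$ to $\varepsilon_L$. So the linear rule is (D1).

Both sides of the chain rule are primitive at $\delta\uu$, so we may compare their composites with $\pi_1$. The right side gives $\eta_{\oc W}\,j\eta=L(j)L(\eta)\eta$. By~\eqref{eq:transpose}, the left side gives $\gamma_1j\eta$, followed by the map induced by $\overline{\oc W}\subseteq\oc W$. The restriction of $\gamma$ to $I\oplus LW$ is the lift of $(0,\delta_L)$. By the proof of Proposition~\ref{prop:lift}, this lift is $1+p$, where $p$ has second component $L(j)\delta_L$. So the left side gives $L(j)\delta_L\eta$. As $j$ is split monic, the chain rule is (D2).

Both sides of the monoidal rule are natural in the first variable $W$, and so primitive at $\uu$. Since $\pi$ is monoidal, their composites with $\pi_1$ are
\[
L(1\otimes c)\,\mu(\eta\otimes1)\,(1\otimes|\pi|)\qquad\text{and}\qquad L(1\otimes c)\,\eta(1\otimes|\varepsilon|)\,(1\otimes|\pi|).
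\]
As $1\otimes|\pi|$ is epic, the rule says that (D3) holds at each $Z=RW'$ after composition with $L(1\otimes c)$. This implies (D3) for all $Z$, by naturality at the unit $Z\to R|Z|$ and a triangle identity.

For the last claim, the morphism induced by $\theta\colon E\to E'$ has components $\Sigma\theta_{RW}$, and so restricts to $\theta$ on primitives.
\end{proof}

\subsection{Fields which are not algebraically closed}

Let $k$ be any field of characteristic zero, with algebraic closure $\bar k$ and Galois group $\Pi$. Comonoids in $\C=\Vect_k$ need not be pointed, but we can still classify all exponentials.

Let $\Rep_\Q(\Pi)$ be the semisimple category of discrete continuous representations, and put $V^\flat=(\bar k\otimes_\Q V)^\Pi$. By Galois descent, $V\mapsto V^\flat$ is faithful, exact and strong monoidal. We now take $\Ct=\Rep_\Q(\Pi)\times\Vect_k$, with $V^\flat\otimes W$ in place of $V\cdot W$ throughout. We take $\F$ to be the category of all comonoids, and set
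\[
RW=(\bar k\otimes_kW,W),\qquad\Lambda X=\bigl(\Q[\pt X_{\bar k}],\bar X\bigr),\qquad\Sigma(V,W)=\Q[V]^\flat\otimes SW .
\]
Here $\bar X$ is obtained by descending the decomposition~\eqref{eq:split} of $X_{\bar k}$. Finally, in (I2) we ask for lifts of all maps $\Lambda X\to EZ$ with $X$ cosemisimple.

\begin{Thm}\label{thm:galois}
With these definitions, the category of all exponentials on $\Vect_k$ is equivalent to the category of integrable comonads on $\Ct$. The descriptions of coalgebras and coderelictions are as in Theorem~\ref{thm:main} and Proposition~\ref{prop:diff}.
\end{Thm}

\begin{proof}
The adjunction $\Lambda\dashv\Sigma$ and parts (i) and (ii) of Proposition~\ref{prop:hopf} are canonical over $\bar k$, and so descend to $k$. Non-canonical choices were made only for the splittings in Lemma~\ref{lem:retract}, Proposition~\ref{prop:hopf}(iii) and Proposition~\ref{prop:lift}. As $\Ct$ is now semisimple, these exist provided that the relevant kernels are correct, and this can be checked over $\bar k$.

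In Proposition~\ref{prop:lift}, the map $(f_0,0)$ factors through the retraction of $X$ onto its coradical $\Q[\pt X_{\bar k}]^\flat$, to which the new (I2) applies. The series $\exp(p)$ is finite on each term of the coradical filtration. The remaining arguments use only these results, and are unchanged.
\end{proof}

\section{Finitary exponentials on vector spaces}
\label{sec:finitary}

In this section, $k$ is algebraically closed of characteristic zero and $\C=\Vect_k$. We make Theorem~\ref{thm:main} explicit for finitary exponentials.

\subsection{Affine categories}

\begin{Defn}[Affine category]
An \emph{affine category} is a category $M=\Spec\OO$ internal to affine $\Q$-schemes, with object of objects $\Spec k$. An \emph{affine semicategory} is defined likewise, but without identities. Morphisms are required to be the identity on objects. We write $T_+$ for the result of adjoining new identities to a semicategory $T$, and $\Omega=\Spec(k\otimes_\Q k)$ for the indiscrete affine category.
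\end{Defn}

Thus $\OO$ is a $k$-algebra in two ways, via source and target. When the two agree, $M$ is an affine monoid scheme over $k$. Statements about arrows of $M$ will refer to points with values in arbitrary commutative $\Q$-algebras.

By the Eilenberg--Watts theorem, a finitary additive endofunctor of $\C$ has the form $W\mapsto W\otimes_k\OO$ for a bimodule $\OO$. A monoidal structure on it is a commutative $k\otimes_\Q k$-algebra structure on $\OO$, and a compatible comonad structure makes $\Spec\OO$ an affine category. So finitary additive monoidal comonads on $\C$ are dual to affine categories.

The coalgebras are the representations of $M$. We view an element of the cofree coalgebra $W\otimes_k\OO$ as a function $f$ which assigns to each arrow $n$ an element of $W$ over its target. The action is $(n'\cdot f)(n)=f(nn')$. The comonad $|R|$, whose value at $W$ is $(W\otimes_\Q k)\oplus W$, corresponds to $\Omega_+$.

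\begin{Lemma}\label{lem:over}
The assignment $E\mapsto|ER|$ is an equivalence from additive monoidal comonads on $\Ct$ to additive monoidal comonads on $\C$ equipped with a morphism to $|R|$. An integrable $E$ has $|ER|$ finitary if and only if $\oc_E$ is finitary.
\end{Lemma}

\begin{proof}
The left adjoint $|\thg|$ is exact and faithful, and so comonadic. A morphism $\bar E\to|R|$ is thus a strong monoidal lifting $\Coalg(\bar E)\to\Ct$ of the forgetful functor. By Lemma~\ref{lem:retract}, this has a right adjoint. So it induces, functorially in $\bar E$, an additive monoidal comonad $E$ with $|ER|=\bar E$.

If $\bar E=|E'R|$, then the comparison functor $\Coalg(E')\to\Coalg(\bar E)$ induces a morphism $E'\to E$. This is invertible at each $RW$, and so everywhere by Lemma~\ref{lem:retract}.

The last claim follows from~\eqref{eq:formula} in one direction, and from~\eqref{eq:coker} in the other.
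\end{proof}

In the finitary case, we are thus dealing with an affine category $M$ and a functor $\Omega_+\to M$. This is the same as a semifunctor $z\colon\Omega\to M$, that is, a family of arrows $z_{x,y}\colon x\to y$ closed under composition. In a composite, we write $z$ for the appropriate idempotent $z_{x,x}$. The images of $n\mapsto nz$, $n\mapsto zn$ and $n\mapsto znz$ are closed subschemes $Mz$, $zM$ and $zMz$.

Let $A\subseteq\OO$ be the ring of functions invariant under precomposition with every $z_{x,y}$, and $B\subseteq\OO$ the ring of those invariant under postcomposition. Let $J$ be the ideal of $zM$. We put
\[
A_0=A\cap B\qquad\text{and}\qquad A_1=A\cap J .
\]
By descent, the coordinate rings of $Mz$, $zM$ and $zMz$ are $k\otimes_\Q A$, $k\otimes_\Q B$ and $k\otimes_\Q k\otimes_\Q A_0$.

\begin{Defn}[Admissibility]
An affine category or semicategory is \emph{admissible} if it is equipped with a semifunctor $z$ from $\Omega$ such that:
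\begin{enumerate}[({A}1)]
\item $zn=znz$ for every arrow $n$;
\item $A_0$ is spanned over $\Q$ by idempotents;
\item every element of $A_1$ is nilpotent.
\end{enumerate}
Morphisms are required to preserve $z$.
\end{Defn}

Geometrically, $zM=zMz$ is the product of $\Omega$ with a profinite monoid, and $Mz$ is a thickening of it by a nil ideal.

\begin{Lemma}\label{lem:admissible}
The comonad $E$ corresponding to $(M,z)$ is integrable if and only if $(M,z)$ is admissible.
\end{Lemma}

\begin{proof}
The right adjoint to the restriction $\Rep(M)\to\Rep(\Omega_+)=\Ct$ is coinduction. So $|E(V,W)|$ consists of the functions valued in $|V,W|$ which are equivariant for postcomposition with the $z_{x,y}$. That is,
\[
|E(V,W)|=(V\otimes_\Q B)\oplus(W\otimes_kJ)\qquad\text{and}\qquad E(V,W)_0=(V\otimes_\Q A_0)\oplus(W\otimes_kA_1).
\]
Condition (I1) says that the functions in $B$ are invariant under precomposition with $z$. As $k\otimes_\Q B$ is the coordinate ring of $zM$, this is (A1).

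The elements with a lift form a group, naturally in $Z$. So (I2) may be checked on $(V,0)$ and $(0,W)$ separately.

A measuring from $I$ to $\Sigma(V,0)$ is an element $\sum_v[v]\otimes e_v$ of $\Q[V]\otimes A_0$, where the $e_v$ are orthogonal idempotents with sum $1$. It lifts $\sum_vv\otimes e_v$. Every element of every $V\otimes A_0$ has this form just when (A2) holds.

A measuring from $I$ to $\Sigma(0,W)$ is a group-like element of $SW\otimes_kA$ whose terms of positive degree have coefficients in $A_1$. If it lifts $y\in W\otimes_kA_1$, then its term of degree $r$ is $y^r/r!$. So $y$ has a lift just when it is nilpotent, and this is so for all $W$ and $y$ just when (A3) holds.
\end{proof}

\subsection{The classification}

\begin{Thm}\label{thm:finitary}
Let $k$ be algebraically closed of characteristic zero.
\begin{enumerate}[(i)]
\item Finitary exponentials on $\Vect_k$ are dually equivalent to admissible affine categories. If $\mathfrak l$ is the ideal of $Mz$, then the exponential associated to $(M,z)$ is
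\[
\oc_MW=\bigoplus_{g\in W\otimes_kA}S(W\otimes_k\mathfrak l).
\]
Its coalgebras are the comonoids $X$ in $\Rep(M)$ on which $z$ acts as it does on $\Lambda X$.
\item Finitary differential exponentials are dually equivalent to admissible affine semicategories, via $T\mapsto\oc_{T_+}$.
\item We have $(\oc_M)^\partial\cong\oc_{M_+}$. The differential exponential associated to $T$ is free on an exponential if and only if $T$ has identities.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) Combine Theorem~\ref{thm:main} with Lemmas~\ref{lem:over} and~\ref{lem:admissible}. The formula is~\eqref{eq:formula}, since $ERW=(W\otimes_kA,W\otimes_k\mathfrak l)$. The restriction $\Rep(M)\to\Ct$ is exact and faithful, so comonadic, and this gives the description of coalgebras.

(ii) Let $\varepsilon\colon\OO\to k$ be restriction to the identity arrows. By Proposition~\ref{prop:diff} and the last part of its proof, a codereliction is an element $\eta\in\mathfrak l$ such that
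\[
\varepsilon(\eta)=1,\qquad\eta(nn')=\eta(n)\eta(n'),\qquad\eta f=\varepsilon(f)\eta\ \text{ for all }f\in\OO .
\]
The last condition includes naturality, which says that the two actions of $k$ agree on $\eta$.

The first and last conditions say that the identities form an open and closed subscheme, with characteristic function $\eta$. The second says that its complement $T$ is closed under composition. Given this, $\eta$ lies in $\mathfrak l$ just when $z$ lands in $T$. So $\oc_M$ is differential just when $M=T_+$ with $z$ in $T$.

The rings $A_0$ and $A_1$ are the same for $T$ and $T_+$, and so one is admissible just when the other is. Functors $T_+\to T'_+$ preserving $\eta$ are the same as semifunctors $T\to T'$.

(iii) Functors $T_+\to M$ are the same as semifunctors $T\to M$. So $\oc_{M_+}$ is free on $\oc_M$ among finitary differential exponentials. Since $(\oc_M)^\partial=\oc_M\otimes S$ is finitary, the two agree. Finally, if $\oc^\partial$ is finitary, then so is its retract $\oc$, and this gives the last claim.
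\end{proof}

\section{When the initial differential exponential is cofree}
\label{sec:coincide}

In this section, we prove our third main result. We say that $P^\partial$ \emph{is cofree} if each $\varepsilon\colon P^\partial W\to W$ exhibits a cofree comonoid. It is then the terminal exponential. We begin with a necessary condition which assumes neither negatives nor exactness.

\begin{Prop}\label{prop:scalars}
Let $\C$ be a non-zero cocomplete symmetric monoidal closed category with finite biproducts. If $P^\partial$ is cofree, then the rig $k=\C(I,I)$ is an algebraically closed field of characteristic zero.
\end{Prop}

\begin{proof}
The convolution algebra $D=\C(P^\partial I,I)$ is a product, indexed by $a\in k$, of algebras of divided power series in one variable $t$. In it, we have $\varepsilon=(a+t)_{a\in k}$. Let $\chi\in D$ be the idempotent of the factor $a=0$.

Let $B$ be a commutative $k$-algebra which is free of finite rank $n$. Its dual is a comonoid $Y=I^{\oplus n}$ with $\C(Y,I)=B$. By cofreeness, each $x\in B$ lifts to a comonoid map $Y\to P^\partial I$. This gives an algebra map $\rho_x\colon D\to B$ with $\rho_x(\varepsilon)=x$.

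An algebra map $\varphi\colon B\to k$ is a point of $Y$. By uniqueness of lifts, it is sent to the point of $P^\partial I$ indexed by $\varphi(x)$. Hence $\varphi(\rho_x\chi)$ is $1$ if $\varphi(x)=0$, and is $0$ otherwise.

Take $a\ne0$, and let $B$ have basis $1,x$ with $x^2=ax$. Write $\rho_x\chi=\alpha+\beta x$. Evaluating at $x=0$ and at $x=a$ gives $\alpha=1$ and $1+\beta a=0$. The case $a=1$ shows that $k$ is a ring, and the general case then shows that it is a field.

Suppose that a non-constant polynomial $f$ has no root in $k$. Then $f(\varepsilon)$ has invertible constant term in each factor, and so is a unit of $D$. Taking $B=k[x]/(f)$, we find that $0=f(x)$ is a unit of $B$, which is absurd.

Suppose finally that $k$ has characteristic $p>0$. Then $t^p=0$, so $\chi\varepsilon^p=0$. In $B=k[x]/(x^{p+1})$, the element $\rho_x\chi$ has constant term $1$, and so is a unit. Hence $x^p=0$ in $B$, which is again absurd.
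\end{proof}

\begin{Thm}\label{thm:coincide}
\begin{enumerate}[(i)]
\item In a tensor category, $P^\partial$ is cofree if and only if every comonoid is pointed. In this case, Theorem~\ref{thm:main} classifies all exponentials.
\item In modules over a non-zero commutative rig $k$, $P^\partial$ is cofree if and only if $k$ is an algebraically closed field of characteristic zero.
\item In representations of an affine group scheme $G$ over such a field, $P^\partial$ is cofree if and only if $G$ is connected.
\end{enumerate}
\end{Thm}

\begin{proof}
(i) By Corollary~\ref{cor:initial}, $P^\partial W$ is the cofree pointed comonoid, which gives one direction. Conversely, if $P^\partial$ is cofree, then lifting the identity embeds each comonoid $X$ in $P^\partial X$. So $X$ is pointed by Lemma~\ref{lem:pointed}.

(ii) Necessity is Proposition~\ref{prop:scalars}. Sufficiency is classical~\cite{Sweedler,CM}, and is a case of (i).

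(iii) A comonoid in $\Rep(G)$ is a union of finite-dimensional $G$-stable subcoalgebras. On each of these, $G$ acts through a reduced algebraic group. If $G$ is connected, then this group fixes the finitely many points of the underlying coalgebra, and so preserves its conilpotent summands. Thus the comonoid is pointed.

If $G$ is not connected, it has a non-trivial finite quotient $F$. The comonoid $k[F]$, with the translation action, is non-zero but has no invariant point.
\end{proof}

Over an algebraically closed field of characteristic zero, the condition in (i) also holds for linear species, by~\cite[\S9.4]{GL}. It holds for super vector spaces too, since a finite-dimensional supercommutative algebra is a product of local ones with nilpotent maximal ideal and residue field $k$.

\section{Examples}
\label{sec:examples}

We close with some illustrations of the classification.

\subsection{Exponentials with no extra points}

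Let $L$ be an additive comonad on a tensor category. Suppose that it has a natural, associative and symmetric map $LW\otimes LW'\to L(W\otimes W')$ which is preserved by $\varepsilon_L$ and $\delta_L$; no unit is required. Then $E(V,W)=(V,LW)$ is integrable, and
\[
\oc_EW=\bigoplus_{w\colon I\to W}S(LW).
\]
Every pointed exponential for which $\varepsilon$ induces bijections $\pt(\oc W)\to\Gamma W$ is of this form. Indeed, $(EZ)_0\to Z_0$ is then invertible at each $RW$, and so everywhere. The case $L=1$ is $P^\partial$, and the case $L=0$ is the initial exponential $P$ of~\cite{GL}.

In particular, every affine monoid scheme with a zero element gives an exponential on $\Vect_k$. We take $L=\thg\otimes\mathfrak l$, where $\mathfrak l$ is the ideal of the zero. For the multiplicative monoid $\mathbb A^1$, the coalgebras are the $\mathbb N$-graded comonoids whose degree zero part is spanned by their points. This exponential is not differential, since $1$ is not isolated in $\mathbb A^1$.

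\subsection{Four differential exponentials on the same comonoids}

Consider an affine semigroup scheme with zero whose ideal $\mathfrak l$ is spanned by one element $x$. We have $x^2=\alpha x$ and $\Delta x=\beta\,x\otimes x$, and compatibility says that $\alpha\beta\in\{0,1\}$. Up to rescaling $x$, there are four cases:
\[
(\alpha,\beta)=(0,0),\quad(1,0),\quad(0,1),\quad(1,1).
\]
They give four pairwise non-isomorphic differential exponentials on $\Vect_k$, each with underlying comonoids $\bigoplus_{w\in W}S(W\oplus W)$. Only the last semigroup has an identity. So by Theorem~\ref{thm:finitary}, only the last exponential is free; it is $(P^\partial)^\partial$.

\subsection{Real derivatives of complex functions}

Let $k=\mathbb C$, and let $LW=W\otimes_{\mathbb R}\mathbb C$. The affine category is $\Omega$ together with the groupoid of $\mathrm{Gal}(\mathbb C/\mathbb R)$, which acts non-trivially on scalars. The elements of $\oc W$ are the finitely supported complex-valued distributions on the \emph{real} vector space underlying $W$.

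This exponential is not differential, because conjugation is an invertible arrow which is not an identity. The obstruction is the familiar extra term in the chain rule for the Wirtinger derivative.

\subsection{Exponentials which are not finitary}

For any monoid $M$ in sets, the comonad $E(V,W)=(V^M,W^M)$ is integrable, with lifts formed pointwise. Here $\oc_EW=P^\partial(W^M)$, and the coalgebras are the pointed comonoids with an $M$-action.

By the Yoneda lemma, the first component of $E$ determines the bialgebra $\Q[M]$, and so determines $M$. Thus Theorem~\ref{thm:main} shows that every tensor category carries a proper class of non-isomorphic exponentials.

\subsection{Positive characteristic}
\label{sec:charp}

Let $k$ be algebraically closed of characteristic $p$. Consider the comonoids $X$ in $\Vect_k$ such that, in the dual algebra of each finite-dimensional subcoalgebra, every nilpotent element has $p$th power zero. These are closed under tensor products, sums and quotients. So they form a coreflective cartesian subcategory of all comonoids, and give an exponential contained in the cofree one.

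The inclusion is proper, since the cofree comonoid on $k$ contains the dual of $k[x]/(x^{p+1})$. But it is bijective on points and on primitives, which in characteristic zero would force it to be invertible by Proposition~\ref{prop:hopf}(i). A classification in characteristic $p$ must therefore record more than points and primitives, and we leave this open.

\end{document}
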